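\documentclass{llncs}

\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\title{A Short Proof of the Price of Undominated Anarchy of Single-Item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Feldman, Lucier and Nisan showed that every coarse equilibrium of a full-information
first-price auction without overbidding attains at least $0.813559\ldots$ of the optimal
welfare, and that this constant is tight. We give a short proof of both statements.
The guarantee follows from one integral of the quantile function of the price, with no
case analysis and no optimization. The same integral yields the matching equilibrium.

We also give short proofs of their two other principal results: the tight revenue
guarantee of $1-2/e$ for coarse equilibria, and the characterization of correlated
equilibria.
\end{abstract}

\section{Introduction}

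Bidders who learn by minimizing regret need not reach a Nash equilibrium. In general
their empirical play only approaches the set of {\em coarse equilibria}, and one would
like to know how much an auction can lose on this larger set.

The question is already interesting when Alice and Bob compete for one item in a
first-price auction, with commonly known values $1$ and $v<1$. Alice always wins in a Nash
equilibrium, but Bob may win in a coarse one. The welfare is at least $1-1/e$ of the
optimum \cite{ST13}, and this is attained by an equilibrium in which a player bids above
his value \cite{S14}. What if nobody does so? Feldman, Lucier and Nisan \cite{FLN16}
found the exact answer, which they call the price of undominated anarchy. Their theorem
is our main subject. To state it, let $s=0.186440\ldots$ be the solution in $(0,1/5)$
of\footnote{The function $2+\ln s-(e-1)s$ increases on $(0,1/5]$ from $-\infty$ to
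$0.046\ldots$, so there is exactly one solution. In \cite{FLN16} the constant appears as
$1+\alpha\ln\frac{e\alpha}{1+(e-1)\alpha}$, where
$(1+(e-1)\alpha)\ln\frac{e\alpha}{1+(e-1)\alpha}=-1$. Substituting
$s=\frac{\alpha}{1+(e-1)\alpha}$ turns this equation into \eqref{eq:s} and the constant
into $1-s$.}
\begin{equation}\label{eq:s}
2+\ln s=(e-1)s .
\end{equation}

\vspace{0.1in}

\noindent {\bf Theorem \cite{FLN16}:}
With any number of players, a coarse equilibrium without overbidding has at least a
$1-s=0.813559\ldots$ fraction of the optimal welfare. Some two-player auction has such an
equilibrium with exactly this fraction.

\vspace{0.1in}

The proof in \cite{FLN16} bounds the distribution function of the price by the minimum of
two curves, one for Alice and one for Bob. Whether and where the curves cross depends on
$v$ and on both utilities. This leads to two cases and to the minimization of a function
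of three variables, which is split into cases again. Tightness requires two more
propositions, proved by numerical estimates over an interval of parameters. Van Beek,
Brokkelkamp and Sch\"afer \cite{BBS21} treat two-player hybrids of first- and second-price
auctions, also through distribution functions and numerical analysis. We know of no
earlier proof of the theorem that is simpler than the original.

We integrate over the {\em quantiles} of the price instead. At a fixed quantile, each
equilibrium constraint bounds the price by a linear function of the utilities. The key
observation is that we never need to know which constraint is strongest. We cut the
quantiles at $s$ and $es$, {\em the same two points for every auction and every
equilibrium}, and use one constraint on each piece. The utilities then cancel from the
welfare, and nothing is left to minimize. For tightness we make the three constraints
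hold with equality and slide an interval of quantiles on which Bob wins. The only
estimates needed are $s<1/5$ and $\sqrt e<e-1<2$.

Several ingredients are borrowed. The deviations, the worst-case price distributions,
and the use of continuity to divide the wins all come from \cite{FLN16}. Stating the
deviation constraints by quantile is familiar from the ``value covering'' arguments of
\cite{HHT14,HNS15}; see also \cite{HTW18}. Zhang \cite{Z26} uses this form for the revenue
of coarse equilibria with common values. What we add is the fixed partition, and the short
verification of tightness that it allows.

For completeness we also prove the two other principal results of \cite{FLN16}. Both
allow overbidding, and neither is used for the welfare theorem.

\vspace{0.1in}

\noindent {\bf Theorem \cite{FLN16}:}
The winner and price of a correlated equilibrium are distributed as in some mixture of
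pure Nash equilibria.

\vspace{0.1in}

\noindent {\bf Theorem \cite{FLN16}:}
A coarse equilibrium raises at least $1-2/e$ times the second-highest value. This is tight
even for two players who do not overbid.

\vspace{0.1in}

Our proof of the first is only a condensed form of the original argument. For the second,
\cite{FLN16} uses a reduction to two players, two cases, and a logarithmic inequality in
two variables. We replace these by two applications of the $1-1/e$ inequality of
Syrgkanis and Tardos \cite{ST13}, whose one-line proof we include. We do not revisit the
supplementary results of \cite{FLN16} on many symmetric bidders and on widely separated
values.

\section{Preliminaries}

One item is sold to $n\ge2$ players with values $v_1\ge\dots\ge v_n\ge0$, where $v_1>0$.
We call player $1$ Alice and player $2$ Bob. Each player submits a bid $x_i\ge0$, and a
highest bidder receives the item at the price $P=\max_i x_i$. The winner's utility is
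his value minus $P$, and the others get $0$.

For a joint distribution of bids, let $u_i$ be the expected utility of player $i$, let
$R=E[P]$ be the revenue, and let $W$ be the welfare, that is, the expected value of the
winner. The optimal welfare is $v_1$, and $W=R+\sum_i u_i$. There is {\em no overbidding}
if $x_i\le v_i$ almost surely for all $i$.

\begin{definition}
A distribution of bids is a \emph{correlated equilibrium} if no player $i$ gains in
expectation by replacing $x_i$ with a measurable function of $x_i$. It is a \emph{coarse
equilibrium} if no player gains by replacing $x_i$ with a constant.
\end{definition}

A bid of $0$ never gives negative utility. So in a coarse equilibrium all $u_i\ge0$, the
revenue is finite, and
\begin{equation}\label{eq:W}
W\ \ge\ R+u_1+u_2 .
\end{equation}

\subsection{Tie Breaking}
We keep the convention of \cite{FLN16}: guarantees hold under all tie-breaking rules,
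while a construction may specify its own. In our two coarse equilibria the rule is
deterministic and depends only on the tied bid.

\subsection{The Quantiles of the Winning Price}
For $0<t<1$ let $Q(t)=\min\{x:\Pr[P\le x]\ge t\}$. If $T$ is uniform on $(0,1)$, then
$Q(T)$ is distributed as $P$, and hence $R=\int_0^1Q(t)\,dt$.

\begin{lemma}\label{lem:quantile}
In a coarse equilibrium, for every player $i$ and every $0<t<1$,
\begin{equation}\label{eq:quantile}
Q(t)\ \ge\ v_i-u_i/t .
\end{equation}
\end{lemma}

\begin{proof}
Since $u_i\ge0$, we may assume $Q(t)<v_i$. A fixed bid $x\in(Q(t),v_i)$ wins whenever
$P\le Q(t)$, which has probability at least $t$. Thus $u_i\ge t(v_i-x)$. Let $x$ decrease
to $Q(t)$. \qed
\end{proof}

Our constructions use the following converse.

\begin{lemma}\label{lem:converse}
Let $n=2$, let $Q\colon(0,1]\to[0,v_2]$ be continuous and non-decreasing, and let both
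players bid $Q(T)$ for the same uniform $T$. If the resulting utilities satisfy
\eqref{eq:quantile} for both players and all $t\in(0,1]$, then this is a coarse
equilibrium without overbidding.
\end{lemma}

\begin{proof}
Nobody overbids, so $u_i\ge0$. A fixed bid $x$ wins with probability at most
$t=\Pr[Q(T)\le x]$, and can be profitable only if $x<v_i$ and $t>0$. In that case
$Q(t)\le x$ by continuity, so the bid earns at most $t(v_i-Q(t))\le u_i$. \qed
\end{proof}

\section{Correlated Equilibria}

This section is independent of the following two. As in \cite{FLN16}, we let a player
raise his low bids to just above the lowest price.

\begin{theorem}\label{thm:correlated}
In a correlated equilibrium, almost surely the winner has value $v_1$ and
$v_2\le P\le v_1$. Hence the outcome is that of a mixture of pure Nash equilibria, with
ties broken in favor of the appropriate player of value $v_1$.
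\end{theorem}

\begin{proof}
Almost surely $P$ is at most the winner's value, since otherwise some player gains by
bidding $\min\{x_i,v_i\}$. Let $m$ be the least point of the support of $P$, and take
$p>m$ with $\Pr[P=p]=0$. Bidding $\max\{x_i,p\}$ leaves the utility of player $i$
unchanged when $P>p$, and wins at price $p$ when $P<p$. Originally a win gave him at most
$v_i-m$. So if $v_i>m$, then
\begin{equation}\label{eq:corr}
\Pr[\,i\mbox{ wins}\mid P\le p\,]\ \ge\ \frac{v_i-p}{v_i-m},
\end{equation}
and the right side tends to $1$ as $p$ decreases to $m$. This cannot happen for two
players, so $m\ge v_2$.

Suppose a player $j$ with $v_j<v_1$ wins with positive probability. On this event, almost
surely $v_2\le m\le P\le v_j\le v_2$. Hence $m<v_1$, and with positive probability $P=m$
and Alice loses. This contradicts \eqref{eq:corr} for $i=1$ and $p$ close to $m$.

Finally, a common bid in $[v_2,v_1]$, with the tie going to a player of value $v_1$, is a
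pure Nash equilibrium. \qed
\end{proof}

\section{Price of Undominated Anarchy}

We now prove the main theorem, beginning with the guarantee.

\begin{theorem}\label{thm:welfare}
Every coarse equilibrium without overbidding satisfies $W\ge(1-s)v_1$.
\end{theorem}

\begin{proof}
Scale so that $v_1=1$, and write $v=v_2$, $\alpha=u_1$ and $\beta=u_2$. None of Alice's
opponents bids above $v$, so she could always win by bidding just above $v$. Therefore
$\alpha\ge1-v$. By $Q\ge0$ and by Lemma~\ref{lem:quantile} for Bob and for Alice,
\[
1-Q(t)\ \le\ \min\Big\{1,\ \ \alpha+\frac{\beta}{t},\ \ \frac{\alpha}{t}\Big\}.
\]
Use the first bound up to $s$, the second from $s$ to $es$, and the third from $es$
to~$1$:
\begin{align}
1-R\ &\le\ \int_0^s 1\,dt+\int_s^{es}\Big(\alpha+\frac{\beta}{t}\Big)dt
        +\int_{es}^1\frac{\alpha}{t}\,dt \nonumber\\
     &=\ s+\beta+\alpha\big((e-1)s-1-\ln s\big)\ =\ s+\beta+\alpha. \label{eq:main}
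\end{align}
The last step is \eqref{eq:s}. By \eqref{eq:W}, $W\ge R+\alpha+\beta\ge1-s$. \qed
\end{proof}

The cut points require no guessing. Cutting at arbitrary $s<s'$ gives $\beta$ the
coefficient $\ln(s'/s)$ and $\alpha$ the coefficient $s'-s-\ln s'$. Asking that both
equal $1$ gives $s'=es$ and Equation~\eqref{eq:s}.

To match the bound, we arrange equality in \eqref{eq:main}.

\begin{theorem}\label{thm:tight}
Some two-player auction with values $1$ and $v<1$ has a coarse equilibrium without
overbidding in which $W=1-s$.
\end{theorem}

\begin{proof}
Set
\[
q=(e-1)s,\qquad \alpha=\frac{s}{1-q},\qquad v=1-\alpha,\qquad \beta=sv .
\]
From $s<1/5$ we get $q<2/5$, so $\alpha<1/3$ and $v>2/3$. Both players bid $Q(T)$, where
$T$ is uniform and
\[
Q(t)=\max\Big\{0,\ \ v-\frac{\beta}{t},\ \ 1-\frac{\alpha}{t}\Big\}\ \in\ [0,v].
\]
By Lemma~\ref{lem:converse}, this is an equilibrium if the ties are broken so that
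$u_1=\alpha$ and $u_2=\beta$.

The second term of the maximum is $v(1-s/t)$. Since
$\alpha-\beta=\alpha q+\alpha s=\alpha es$, the third term minus the second is
$\alpha(1-es/t)$. So the three terms are maximal on $(0,s]$, $[s,es]$ and $[es,1]$
respectively. Thus \eqref{eq:main} is an equality, and $R=1-s-\alpha-\beta$.

For $a\in[s,q]$, let Bob win when $T\in(a,\,a+1-q]$, and let Alice win otherwise. This
rule depends only on the tied bid, because $Q$ is strictly increasing on $[s,1]$. For
every such $a$,
\[
W=1-(1-q)\alpha=1-s \qquad\mbox{and}\qquad u_1+u_2=W-R=\alpha+\beta .
\]
It therefore suffices to find $a$ with $u_2=\beta$.

At $a=s$, Bob's interval contains $(s,s+q]=(s,es]$, as $q<1/2$. He never pays more than
$v$, so $u_2\ge\int_s^{es}(\beta/t)\,dt=\beta$. At $a=q$, Alice wins exactly when
$T\le q$. Since $s<q<es$,
\[
u_1=s+\int_s^q\Big(\alpha+\frac{\beta}{t}\Big)dt
   =\alpha q+\beta\big(1+\ln(e-1)\big)\ >\ \alpha q+\frac{2s}{3}\cdot\frac32\ =\ \alpha ,
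\]
and so $u_2<\beta$. As $u_2$ is continuous in $a$, some $a\in[s,q]$ gives $u_2=\beta$.
\qed
\end{proof}

\section{Revenue of Coarse Equilibria}

We first give the example. Its price distribution is the one in \cite{FLN16}, and we
divide the wins deterministically.

\begin{lemma}\label{lem:revenue}
Two players of value $1$ have a coarse equilibrium without overbidding in which
$R=1-2/e$.
\end{lemma}

\begin{proof}
Both bid $Q(T)$, where $Q(t)=\max\{0,1-1/(et)\}$. Alice wins ties at $0$ and Bob wins all
other ties. Then $u_1=1/e$ and $u_2=\int_{1/e}^1 dt/(et)=1/e$. So
Lemma~\ref{lem:converse} applies, and $R=1-u_1-u_2=1-2/e$. \qed
\end{proof}

No equilibrium is worse. Alice's constraint limits Bob's utility to $v_2/e$, and Bob's
constraint then forces the revenue up.

\begin{theorem}\label{thm:revenue}
Every coarse equilibrium, with or without overbidding, satisfies $R\ge(1-2/e)v_2$.
\end{theorem}

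\begin{proof}
We may assume $v_2>0$ and scale so that $v_2=1$. Integrating \eqref{eq:quantile} gives the
inequality of \cite{ST13}:
\begin{equation}\label{eq:smooth}
R\ \ge\ \int_{1/e}^1\Big(v_i-\frac{u_i}{t}\Big)dt\ =\ (1-1/e)v_i-u_i .
\end{equation}
A win gives Bob at most $1$, so he wins with probability at least $u_2$. Each of his wins
costs $v_1-1$ in welfare. Together with \eqref{eq:W} and with \eqref{eq:smooth} for Alice,
this gives
\[
(1-1/e)v_1+u_2\ \le\ R+u_1+u_2\ \le\ W\ \le\ v_1-u_2(v_1-1).
\]
Comparing the two ends, $u_2\le1/e$. Now \eqref{eq:smooth} for Bob gives $R\ge1-2/e$.
\qed
\end{proof}

\end{document}
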